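\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\FOt}{\ensuremath{\mathrm{FO}^2}}
\newcommand{\FOTC}{\ensuremath{\mathrm{FO}^2_{\mathrm{TC}}}}
\newcommand{\NExp}{\textsc{NExpTime}}
\newcommand{\E}{\rightarrow}
\newcommand{\T}{\rightarrow^{+}}
\newcommand{\arc}{\rightsquigarrow}
\newcommand{\nx}{\curvearrowright}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Wit}{\mathrm{Wit}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\size}[1]{\lVert #1\rVert}
\renewcommand{\phi}{\varphi}

\title{Two-Variable Logic with One Transitive Closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Two-variable logic with one transitive closure has access both to the edges of a directed graph and to reachability along them. We show that its satisfiability and finite satisfiability problems are undecidable. If existential quantifiers may only choose elements connected to the current one by a directed path, then both problems become 2-\NExp-complete. The same holds for the universal two-variable fragment with constants, for which the decidability of finite satisfiability and the exact complexity of satisfiability were open.
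\end{abstract}

\section{Introduction}

The two-variable fragment of first-order logic, \FOt, has the finite model property and a \NExp-complete satisfiability problem \cite{GKV97}, but it cannot express reachability. The smallest remedy is to distinguish one binary symbol $\E$ and to add a symbol $\T$ for its transitive closure. We call the resulting logic \FOTC.

With closures of several relations the logic is undecidable \cite{GOR99}, and two transitive relations already suffice for this \cite{Kie05}. One closure and three variables also lead to undecidability \cite{KM12}; see \cite{IRR04} for related results. For one closure and two variables the question has, as far as we know, remained open, over both finite and arbitrary structures. The known positive results are of two kinds.

Results of the first kind restrict the graph. Satisfiability is decidable if $\E$ is the successor relation of a word \cite{EVW02} or the child relation of a finite tree \cite{BBC16}. It is also decidable for deterministic transitive closure \cite{CKM14} and for equivalence closure \cite{KMPT14}. If $\E$ is itself transitive, then finite satisfiability is in 3-\NExp, by a theorem of Pratt-Hartmann \cite{PH18}. For this case Szwast and Tendera \cite{ST19} distinguish formulas with \emph{transitive witnesses}, whose existential quantifiers choose elements related to the current one, from formulas with \emph{free witnesses}, which choose unrelated elements. They put satisfiability of the former in 2-\NExp.

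Results of the second kind restrict the syntax. Michaliszyn \cite{Mic09} handles guarded formulas with closures in guards. The work closest to ours is by Kiero\'nski and Michaliszyn \cite{KM12}, on sentences $\forall xy\,\psi$ of \FOTC{} where $\psi$ is quantifier-free and may contain constants. They show that satisfiability of this \emph{universal fragment} is in 2-\NExp{} and is 2-\textsc{ExpTime}-hard. Decidability of its finite satisfiability problem is recorded as open in \cite{ST19}.

What separates a closure from a transitive relation is that it has to be justified by paths. Consider the sentence
\[
\forall xy\,(Px\wedge x\E y\Rightarrow Qy\wedge\neg Sy)\ \wedge\ \forall xy\,(Px\wedge Sy\Rightarrow x\T y).
\]
It implies that between every element of $P$ and every element of $S$ there is an element of $Q$, which is a statement about three elements.

\medskip\noindent
{\bf Our results for transitive witnesses.}
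We prove that satisfiability and finite satisfiability of \FOTC{} with transitive witnesses are 2-\NExp-complete (Theorem~\ref{t:complexity}). The upper bounds allow equality, constants and further binary symbols. The lower bounds hold for the universal fragment with four constants. This answers both questions about the fragment of \cite{KM12}.

For finite models we use the method with which Kiero\'nski and Kuusisto \cite{KK21} analyse the one-dimensional fragment over words. They attach to each position a \emph{profile}, which records the types of the tuples available on either side of it. They use monotonicity to show that one word realizes few profiles, and they contract the word between equal profiles. Our models are arbitrary graphs, but we list their strongly connected components as a word, in such a way that the possible edges can be read off the letters. Monotonicity splits this word into layers. Inside a layer a profile is a family of sets of types, and there are triply exponentially many such families. The main step is to show that in a minimal word the families that matter are only exponentially large. Contraction then gives a model of doubly exponential size.

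\medskip\noindent
{\bf Our results for the full logic.}
We prove that satisfiability of \FOTC{} is $\Pi^0_1$-complete and that finite satisfiability is $\Sigma^0_1$-complete (Theorem~\ref{t:und}). The lower bounds need only free witnesses, and use neither equality nor further binary symbols. So the restriction on witnesses in our first result cannot be dropped, and the theorem of \cite{PH18} does not extend from transitive relations to closures. The reduction is independent of the contraction method. It sends paths through four linearly ordered sets, which makes \emph{non}-reachability behave like membership of a point in a rectangle.

\medskip\noindent
{\bf Organization of the paper.}
Section~\ref{s:prelim} fixes the terminology and Section~\ref{s:comp} bounds the size of strongly connected components. Sections~\ref{s:fin} and~\ref{s:gen} treat transitive witnesses over finite and over arbitrary structures. Section~\ref{s:und} is about the full logic, and Section~\ref{s:conc} collects the results.

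\section{Preliminaries}\label{s:prelim}

\subsection{Structures}
Signatures consist of unary and binary relation symbols and constants, and contain $\E$ and $\T$. In every structure $\T$ is the transitive closure of $\E$. We call the pairs in $\E$ \emph{edges}, and we say that $a$ \emph{reaches} $b$ if $a\T b$. A \emph{component} is a strongly connected component of $\E$, possibly a singleton. For distinct components $X,Y$ we write $X<Y$ if the elements of $X$ reach those of $Y$. Implication is written $\Rightarrow$.

\subsection{Logics}
\FOTC{} consists of the first-order formulas, with equality, that use only the variables $x$ and $y$. The length of $\phi$ is $\size{\phi}$. Let $x\parallel y$ abbreviate $\neg(x\T y)\wedge\neg(y\T x)$.

Take a sentence in negation normal form, and consider those of its subformulas $\exists x\,\psi$ and $\exists y\,\psi$ that have a free variable. Following \cite{ST19}, we say that the sentence has \emph{transitive witnesses} if each such $\psi$ is of the form $(x\T y\vee y\T x)\wedge\psi'$, and \emph{free witnesses} if each is of the form $x\parallel y\wedge\psi'$. Universal quantifiers are not restricted. In particular, universal sentences have transitive witnesses.

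\subsection{Normal form}
A constant-free sentence is in \emph{normal form} if it has the shape
\[
\forall xy\,\phi^{\forall}(x,y)\ \wedge\ \bigwedge_{i=1}^m\forall x\,(P_ix\Rightarrow\exists y\,\phi_i^{\exists}(x,y))\ \wedge\ \bigwedge_j\exists x\,\psi_j(x),
\]
where $m\ge1$ and $\phi^\forall,\phi_i^\exists,\psi_j$ are quantifier-free. The next lemma is a variant of Scott's reduction \cite{Sco62}.

\begin{lem}\label{l:nf}
From a sentence $\phi$ one can compute in exponential time a set of normal form sentences of polynomial length, such that $\phi$ has a model with a given domain iff one of them does. If $\phi$ has transitive witnesses, then so do they.
\end{lem}
\begin{proof}
Put $\phi$ in negation normal form. For each constant $c$ take a fresh symbol $P_c$ and state that it holds of exactly one element. Replace a literal $\ell(x,c)$ by $\forall y(P_cy\Rightarrow\ell(x,y))$, and treat the other literals with constants in the same way.

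Now eliminate quantified subformulas $\chi$, innermost first. If $\chi$ has a free variable, say $x$, replace it by a fresh atom $Px$ and add the conjunct $\forall x(Px\Rightarrow\chi)$. If $\chi$ is a sentence, branch: either replace it by $\bot$, or replace it by $\top$ and add it as a conjunct. These steps are correct because $\chi$ occurs positively. Keep the branches in which the remainder of $\phi$ evaluates to true.
\end{proof}

In a model of a normal form sentence we always fix, for each element $a$, a set $W(a)$ of at most $m$ elements containing the \emph{witnesses} that $a$ needs.

\subsection{Types}
The \emph{1-type} of an element and the \emph{2-type} of a pair of distinct elements are the sets of literals they satisfy. The number of 1-types, denoted $\tau$, is exponential in $\size\phi$. A 2-type is \emph{inner} if it contains both $x\T y$ and $y\T x$, \emph{forward} if it contains only the first, \emph{backward} if only the second, and \emph{free} if neither. We only consider 2-types in which an edge implies reachability. A \emph{connection} between two components $X,Y$ assigns to the pairs in $X\times Y$ 2-types that agree with their 1-types and are all forward, all backward or all free. It is \emph{edgeless} if none of them contains an edge.

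\subsection{Tilings}
A \emph{tiling system} has a finite set of tiles, a distinguished tile $t_0$, and binary relations $H_1,H_2$ on tiles. Let $\mathbf e_1=(1,0)$ and $\mathbf e_2=(0,1)$. A \emph{tiling} of $\Z^2$, or of a torus $\Z_k^2$, is a map $f$ to tiles that takes the value $t_0$ and satisfies $(f(P),f(P+\mathbf e_d))\in H_d$ for all $P$ and $d$. We use three standard consequences of the simulation of Turing machines by tiles \cite{BGG97,Kar94}.
\begin{itemize}
\item Existence of a tiling of $\Z_k^2$, for $k=2^{2^n}$ and $n$ in unary, is 2-\NExp-hard.
\item For systems with a \emph{blank} tile $\square\ne t_0$ such that $(\square,\square)\in H_1\cap H_2$, existence of a tiling of $\Z^2$ is $\Pi^0_1$-hard.
\item For the same systems, existence of a \emph{finite} tiling of $\Z^2$, that is, one with finitely many non-blank positions, is $\Sigma^0_1$-hard.
\end{itemize}

\section{Size of components}\label{s:comp}

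The following lemma does not restrict the witnesses. It is a version of the small substructure lemma of Kiero\'nski and Otto \cite{KO12} in which strong connectivity is preserved.

\begin{lem}\label{l:small}
Every satisfiable normal form sentence $\phi$ has a countable model whose components have at most $s$ elements, where $s$ is exponential in $\size\phi$. If $\phi$ has a finite model, then it has a finite model with this property.
\end{lem}
\begin{proof}
We may start from a countable model, since we can close a countable subset under witnesses and connecting paths. We first explain how to replace one component $B$.

Let $B_0\subseteq B$ contain $m+3$ elements of each 1-type, or all of them if there are fewer. Assume $B_0\neq B$. For each $a\notin B$ that has an edge to or from $B$, add one of its neighbours in $B$ to $W(a)$ for the duration of this step. Let $C$ consist of $B_0$ and the witnesses of its elements that lie outside $B$.

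An \emph{ear} is a walk $u\E z_1\E\cdots\E z_l\E v$ without loop edges, where $l\ge1$, $u,v\in B_0$ and $z_i\in B\setminus B_0$. Choose an ear for each pair $(u,v)$ that has one. Also, for each $c\in C$ and $z\in W(c)\cap(B\setminus B_0)$, choose an ear with a distinguished occurrence of $z$, and call $c$ its \emph{owner}. Delete $B\setminus B_0$, and add fresh copies of the positions $z_1,\ldots,z_l$ of every chosen ear. A copy is joined to $B_0$ and to the elements outside $B$ as its original was. Consecutive copies are joined as on the ear.

Next contract the ears. Call $z_1$, $z_l$ and the distinguished occurrence \emph{anchors}. Suppose $z_i$ and $z_j$, $i<j$, have the same 1-type and none of $z_{i+1},\ldots,z_j$ is an anchor. Delete these positions, and join $z_i$ to $z_{j+1}$ by the 2-type of $(z_j,z_{j+1})$. In the end each ear has at most $2\tau+1$ copies. Let $B'$ consist of $B_0$ and the remaining copies. Its size is polynomial in $m$ and $\tau$. Give the pairs of copies that are not yet joined any suitable 2-types realized in $B$. These exist, as the 1-types of copies occur more than once in $B$.

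The elements of $C$ have their witnesses, possibly as copies. Consider a copy $z'$ of $z$. Assign to the elements $w\ne z$ of $W(z)\cap(B\setminus B_0)$ distinct substitutes $w'\in B_0\setminus W(z)$ of the same 1-types, avoiding the two ends and the owner of the ear. There are enough candidates by the choice of $B_0$. Give $(z',w')$ the 2-type of $(z,w)$. In the same way, for each $a\notin B\cup C$, replace the members of $W(a)\cap(B\setminus B_0)$ by members of $B_0\setminus W(a)$. No pair that we overwrite was used as an edge of an ear or to provide a witness.

The set $B'$ is strongly connected: a path between elements of $B_0$ splits into edges inside $B_0$ and ears, and every copy lies on an ear. An outside element has an edge to (from) $B'$ iff it had one to (from) $B$. So $\T$ is still the closure of $\E$. The realized 1-types are the same and no new 2-types appear, so we have a model of $\phi$.

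Now treat all components, one after another. The existence of an edge between two components never changes, a witness is only moved within its component, and the connection between two components is final once both are treated. Hence the limit structure is a model as required.
\end{proof}

In such a model, let $\Wit(X)$ be the set of components other than $X$ that contain a witness of an element of $X$. It has at most $K=ms$ members. Let $\tp(X)$ be the set of 1-types realized in $X$, and put
\[
U(X)=\bigcup_{X<Y}\tp(Y),\qquad U^+(X)=U(X)\cup\tp(X).
\]
We fix an enumeration of each component. The \emph{colour} of $X$ consists of $U(X)$ and the structure induced on $X$, transferred to $\{1,\ldots,|X|\}$. It is a one-sided form of the splice of \cite{ST19}. The number $N$ of colours is doubly exponential in $\size\phi$.

\section{Transitive witnesses over finite structures}\label{s:fin}

In this section $\phi$ is a normal form sentence with transitive witnesses, and $\fA$ is a finite model of $\phi$ as in Lemma~\ref{l:small}.

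\subsection{Models as words}
A \emph{layer} is the set of all components with given values of $U$ and $U^+$. These values are monotone: $X<Y$ implies $U(X)\supseteq U^+(Y)$. List the layers by decreasing $|U|+|U^+|$, and list each layer in an order extending $<$. We obtain a linear order $\prec$ that extends $<$ and in which layers are intervals. We view every set of components as a word ordered by $\prec$.

There is an \emph{arc} $X\arc Y$ if $X\prec Y$, $U(X)\supseteq U^+(Y)$, and for some $\alpha\in\tp(X)$ and $\beta\in\tp(Y)$ the model $\fA$ realizes a forward 2-type with an edge from $\alpha$ to $\beta$. We say that this arc \emph{leaves} by $\alpha$ and \emph{enters} by $\beta$. Note that the second condition depends only on the two layers. A \emph{route} is a path of arcs. It is \emph{long} if it has at least two arcs.

Two 1-types, possibly equal, are \emph{dependent} if no free 2-type realized in $\fA$ joins them. A \emph{dependent pair} is a pair of components $X\prec Y$ such that some $\alpha\in\tp(X)$ and $\delta\in\tp(Y)$ are dependent. The definitions give the following facts.
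\begin{enumerate}[(R1)]
\item An edge between distinct components yields an arc. Hence every dependent pair is joined by a route.
\item If a route leads from $X$ to $Y\neq X$, then $\tp(Y)\subseteq U(X)$. Hence any $\alpha\in\tp(X)$ and $\beta\in\tp(Y)$ are joined by a forward 2-type realized in $\fA$.
\item In a route, the last component may be replaced by a later one of the same colour, and the first by an earlier one of the same colour.
\end{enumerate}

We now set aside the components that will supply witnesses, in the manner of the kings and court of \cite{GKV97}. Let $M_0$ contain the first $K$ and the last $K$ components of each colour, or all of them if there are fewer. Put $M_1=M_0\cup\Wit(M_0)$ and $M=M_1\cup\Wit(M_1)$. A set of components $S\supseteq M$ is \emph{good} if
\begin{enumerate}[(G1)]
\item every dependent pair in $S$ is joined by a route inside $S$;
\item whenever a long route leads from $X\in S$ to $Y\in S$, and $X$ or $Y$ is in $M$, there is such a long route inside $S$.
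\end{enumerate}
The set of all components is good.

\begin{lem}\label{l:good}
If $S$ is good, then $\phi$ has a model with domain $\bigcup S$.
\end{lem}
\begin{proof}
We keep the structure on each component and define the connections. Write $X<_SY$ if $X\ne Y$ and a route inside $S$ leads from $X$ to $Y$.

A component $X\in M_1$ keeps its connections with all members of $\Wit(X)$. A component $X\in S\setminus M_1$ keeps those with $\Wit(X)\cap M_0$. For every other $Y\in\Wit(X)$ it chooses a substitute $Y'\notin\Wit(X)$ of the same colour, among the last $K$ if $X<Y$, and among the first $K$ if $Y<X$. As $|\Wit(X)|\le K$, the substitutes can be taken distinct. We connect $X$ with $Y'$ as it was connected with $Y$. There are no conflicts: members of $M_1$ use original connections, and any other $X$ uses only members of $M_0$, which do not use $X$.

Each connection defined so far copies the connection of two comparable components of $\fA$. If it contains an edge, then by (R1) and (R3) its ends are joined by an arc in the same direction. If it is edgeless, then the original components were joined by a long route. By (R3) and (G2), its ends are then joined by a long route inside $S$.

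Consider any remaining $X\prec Y$ in $S$. If $X<_SY$, join their elements by forward 2-types realized in $\fA$, using (R2), and choose types with an edge wherever possible. Otherwise the pair is not dependent, by (G1), and we use free 2-types realized in $\fA$.

All edges between components agree with $<_S$. A covering pair of $<_S$ is an arc and is not joined by a long route inside $S$, so it has received an edge. As $S$ is finite, $\T$ is the closure of $\E$. All types used occur in $\fA$, all 1-types of $\fA$ survive, and every element has its witnesses.
\end{proof}

Fix a good set $S$ of minimal size. From now on all routes are inside $S$.

\subsection{Skeletons}
Let $u$ be a factor of $S$ contained in one layer. An \emph{$(\alpha,\beta)$-route} is a route inside $u$, possibly with no arcs, whose first component realizes $\alpha$ and whose last realizes $\beta$. If two of its arcs leave by the same 1-type, then there is an arc from the start of the first to the end of the second. So the route can be shortened to at most $\tau$ arcs without changing its ends.

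For all $\alpha,\beta$ for which $(\alpha,\beta)$-routes exist, choose one that starts as late as possible and one that ends as early as possible, both with at most $\tau$ arcs. The components on the chosen routes form the \emph{skeleton} $\sk(u)$. It has at most $\sigma=2\tau^2(\tau+1)$ members.

\begin{lem}\label{l:reroute}
A route with at least one end outside $u$ can be changed inside $u$, keeping its ends, so that all its interior components in $u$ belong to $\sk(u)$. A long route remains long.
\end{lem}
\begin{proof}
The interior components in $u$, if there are any, form a subroute. It is entered by some $\alpha$ and left by some $\beta$. If the whole route ends to the right of $u$, replace the subroute by the chosen $(\alpha,\beta)$-route that starts latest. Otherwise the route starts to the left of $u$, and we use the one that ends earliest. The two adjoining arcs exist, since the order, the layers and the relevant 1-types are as before.
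\end{proof}

A \emph{gap} is a maximal factor of $S$ disjoint from $M$. Both ends of each layer are in $M$, so a gap lies in one layer. Fix a gap $v$.

\begin{lem}\label{l:minimal}
If $\sk(v)\subseteq v'\subsetneq v$, then some dependent pair in $v'$ is not joined by a route inside $v'$.
\end{lem}
\begin{proof}
Otherwise $(S\setminus v)\cup v'$ is good, contrary to minimality. Indeed, all other routes required by (G1) and (G2) have an end outside $v$, and Lemma~\ref{l:reroute} applies to them.
\end{proof}

An \emph{antichain} is a set of components no two of which are joined by a route.

\begin{lem}\label{l:width}
An antichain in $v$ has at most $w=\sigma(2\tau^2+1)$ members.
\end{lem}
\begin{proof}
Let $Z\in v\setminus\sk(v)$. By Lemma~\ref{l:minimal} there is a dependent pair $X_Z\prec Y_Z$ in $v$ such that $Z$ is an interior component of every route between them. Choose dependent 1-types $\alpha\in\tp(X_Z)$ and $\delta\in\tp(Y_Z)$. It suffices to show that an antichain $\mathcal Z\subseteq v\setminus\sk(v)$ whose members share the pair $(\alpha,\delta)$ has at most $2\sigma$ members.

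Suppose $Y_Z\preceq X_{Z'}$ for some $Z,Z'\in\mathcal Z$. These two components realize $\delta$ and $\alpha$, so they are equal or form a dependent pair. Then a route leads from $Z$ through $Y_Z$ and $X_{Z'}$ to $Z'$, which is impossible. Hence all the $X_Z$ precede all the $Y_Z$, and we can write $v=uu'$ with the former in $u$ and the latter in $u'$. By Lemma~\ref{l:reroute}, applied to $u$ and to $u'$, some route from $X_Z$ to $Y_Z$ has its interior in $\sk(u)\cup\sk(u')$. So this set contains $\mathcal Z$.
\end{proof}

\subsection{Profiles}
A \emph{cut} $c$ splits $v$ into a prefix and a suffix. For $X$ in the prefix, let $\rho_c(X)$ be the set of 1-types realized in $X$ or in a component of the prefix to which a route leads from $X$. The \emph{profile} of $c$ assigns to each 1-type $\alpha$ the family of $\subseteq$-minimal sets among
\[
\{\rho_c(X): X\text{ is in the prefix and }\alpha\in\tp(X)\}.
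\]

\begin{lem}\label{l:profiles}
The cuts of $v$ have at most $(2^\tau+1)^{w\tau}$ distinct profiles.
\end{lem}
\begin{proof}
If a route leads from $X$ to $X'$ in the prefix, then $\rho_c(X)\supseteq\rho_c(X')$. So components yielding distinct minimal sets for $\alpha$ form an antichain. By Lemma~\ref{l:width}, each of the $\tau$ families has at most $w$ members.
\end{proof}

\subsection{Contraction}

\begin{lem}\label{l:contraction}
Let $v=v_1v_2v_3$, and assume that the cut $c$ after $v_1$ and the cut $c'$ after $v_2$ have the same profile. Then every dependent pair in $v_1v_3$ is joined by a route inside $v_1v_3$.
\end{lem}
\begin{proof}
Routes go from left to right, so pairs within $v_1$ or within $v_3$ keep their routes. Let $X\in v_1$ and $Y\in v_3$ realize dependent 1-types $\alpha$ and $\delta$. As the profiles are equal, some $X'\in v_1v_2$ realizes $\alpha$ and satisfies $\rho_{c'}(X')\subseteq\rho_c(X)$. The pair $X'\prec Y$ is dependent, so it is joined by a route. Consider the arc on which this route crosses $c'$. It ends in some $Z\in v_3$, and leaves by some $\beta\in\rho_{c'}(X')$. Then $\beta\in\rho_c(X)$, so a route inside $v_1$, possibly with no arcs, leads from $X$ to a component realizing $\beta$. Since $v$ lies in one layer, this component also has an arc to $Z$. From $Z$ we follow the old route to $Y$.
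\end{proof}

\begin{thm}\label{t:size}
Every finitely satisfiable sentence with transitive witnesses has a model of size doubly exponential in its length.
\end{thm}
\begin{proof}
By Lemmas~\ref{l:nf} and~\ref{l:small} we may work in the setting of this section. By Lemmas~\ref{l:minimal} and~\ref{l:contraction}, any two cuts of a gap $v$ with the same profile are separated by a member of $\sk(v)$. Lemma~\ref{l:profiles} therefore gives $|v|\le(\sigma+1)(2^\tau+1)^{w\tau}$. There are fewer than $|M|$ gaps, and $|M|\le2KN(K+1)^2$. Each component has at most $s$ elements. As $s,K,\sigma,\tau,w$ are exponential and $N$ is doubly exponential, Lemma~\ref{l:good} yields a model of the required size.
\end{proof}

\section{Transitive witnesses over arbitrary structures}\label{s:gen}

Infinite models can be described by finite objects, in which a cycle stands for a dense order of components. This resembles the unfolding of clusters in modal logic.

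\subsection{Schemes}
Let $\phi$ be a normal form sentence with transitive witnesses. A \emph{scheme} consists of a finite set of \emph{nodes}, some of them called \emph{royal}, and a binary relation $\mapsto$ on nodes. Each node $\gamma$ carries a structure with a single component, of size at most $s$. It also carries at most $K$ \emph{demands} $(\delta,\fc)$, where $\delta$ is a node and $\fc$ is a forward or backward connection from a copy of $\gamma$ to a disjoint copy of $\delta$. We require the following.
\begin{enumerate}[(S1)]
\item The structures on nodes and the connections in demands respect $\forall xy\,\phi^\forall$. The elements of a node have their witnesses in that node or in its demands. Each $\psi_j$ is satisfied in some node.
\item No royal node lies on a $\mapsto$-cycle.
\item Let $\gamma,\delta$ be nodes, not both the same royal node. There is a connection from $\gamma$ to $\delta$ respecting $\forall xy\,\phi^\forall$ which is forward if $\gamma\mapsto^+\delta$, contains an edge if $\gamma\mapsto\delta$, and is free if neither $\gamma\mapsto^+\delta$ nor $\delta\mapsto^+\gamma$.
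\item Let $(\delta,\fc)$ be a forward demand of $\gamma$. If $\fc$ contains an edge, then $\gamma\mapsto\delta$. If $\fc$ is edgeless, then a $\mapsto$-walk with at least two steps leads from $\gamma$ to $\delta$; if moreover $\delta$ is royal, then $\gamma\not\mapsto\delta$. Backward demands satisfy the mirror conditions.
\item A node $\gamma$ has at most one demand on a royal node $\delta$. If it has one, then all demands of $\delta$ on $\gamma$ prescribe the same connection, read in the opposite direction.
\end{enumerate}

\begin{lem}\label{l:toscheme}
If $\phi$ is satisfiable, then it has a scheme of doubly exponential size.
\end{lem}
\begin{proof}
Take a model as in Lemma~\ref{l:small}. Let $G$ be the graph on the realized colours obtained by projecting the edges between distinct components. Call a colour royal if it is realized only once and lies on no cycle of $G$.

The node of a component $X$ consists of its colour and the list, for $Y\in\Wit(X)$, of the colour of $Y$ and the connection from $X$ to $Y$. There are doubly exponentially many nodes, since $K$ is exponential. A node is royal if its colour is. For each node choose a representative $X$, and let its demands be the nodes of the components $Y\in\Wit(X)$, paired with their connections. For non-royal $\gamma,\delta$, put $\gamma\mapsto\delta$ if $G$ has an edge from the colour of $\gamma$ to that of $\delta$. If one of them is royal, put $\gamma\mapsto\delta$ if an edge leads from a component with node $\gamma$ to another component with node $\delta$.

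Condition (S1) is clear. Paths of components project to $\mapsto$-walks, and these project to walks in $G$. This gives (S2) and the existence of the walks in (S4). If $\gamma$ has a demand on a royal node, then all components with node $\gamma$ have the same connection with that royal component. This gives (S5) and the rest of (S4).

For (S3), if $\gamma\mapsto\delta$ we copy a connection with an edge between components of these colours. If $\gamma\mapsto^+\delta$, then $U(\gamma)\supseteq U^+(\delta)$, so the necessary forward 2-types occur in the model. Suppose there is no walk in either direction. If $\gamma\ne\delta$, then their representatives are freely connected. If $\gamma=\delta$, then its colour lies on no cycle of $G$, because such a cycle would avoid royal colours and lift to a $\mapsto$-cycle through $\gamma$. Being non-royal, the colour is realized twice, and the two components are freely connected.
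\end{proof}

\begin{lem}\label{l:fromscheme}
If $\phi$ has a scheme, then it is satisfiable.
\end{lem}
\begin{proof}
Take disjoint sets $Q_\gamma\subseteq\mathbb Q$, which are singletons for royal nodes and dense for the others. The components are copies $(\gamma,q)$ of $\gamma$, for $q\in Q_\gamma$. Put $(\gamma,q)<(\delta,r)$ if $\gamma\mapsto^+\delta$ and, in case also $\delta\mapsto^+\gamma$, we have $q<r$. This is a strict partial order. By (S2) and density, if $X<Y$, then every nonempty $\mapsto$-walk from the node of $X$ to the node of $Y$ lifts to a $<$-chain from $X$ to $Y$. Call a pair $X<Y$ a \emph{step} if the nodes are related by $\mapsto$.

First fix the connections prescribed by all demands on royal nodes. By (S4) and (S5) they agree with $<$ and with each other. We maintain the invariant that every step whose connection is fixed is joined by a path of edges. By (S4) it holds at this point. To \emph{realize} a chain of steps, we give each of its unfixed steps a forward connection with an edge, using (S3). The ends of the chain are then joined by a path.

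Now carry out the following countably many tasks, one at a time. Each fixes finitely many connections.
\begin{itemize}
\item For a pair $X<Y$, realize some chain of steps from $X$ to $Y$.
\item For a component $X$ and a demand $(\delta,\fc)$ of its node with $\delta$ non-royal, say a forward one, proceed as follows. If $X$ is royal and $\delta$ has a demand on it, then by (S5) the demand is already met. Otherwise, among the infinitely many copies $Y>X$ of $\delta$ there is one whose connection with $X$ is not fixed. Fix it to be $\fc$. If $\fc$ is edgeless, also realize a chain of at least two steps from $X$ to $Y$, which exists by (S4). This preserves the invariant.
\end{itemize}
Finally, use (S3) to connect the remaining pairs in accordance with $<$. All edges between components agree with $<$, and every pair $X<Y$ is joined by a path. So $\T$ is the closure of $\E$, and by (S1) we have a model of $\phi$.
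\end{proof}

\subsection{Complexity}
For the lower bound we spell out the coordinates of a position along a branch of exponential length, as is usual in such reductions (cf.~\cite{Kie06,KMPT14}). Two branches are compared by asking for a path between their leaves, which can exist only if they spell different positions.

\begin{lem}\label{l:lower}
Satisfiability and finite satisfiability of the universal fragment with four constants are 2-\NExp-hard.
\end{lem}
\begin{proof}
Given a tiling system and $n$, let $h=2^n$. We encode tilings of the torus of side $2^h$. Let $H_0$ be equality of tiles and $\mathbf e_0=(0,0)$. Each element has one \emph{role}, written in binary with polynomially many unary predicates. The roles are as follows, and only the edges listed here are permitted.
\begin{itemize}
\item \emph{Left roles} have levels $0,\ldots,h+2$. Level $0$ holds the left root. Level $j\in[1,h]$ holds the roles $(j,b_1,b_2,c_1,c_2)$, with bits $b_d$ and carries $c_d$. Level $h+1$ holds the tiles, and level $h+2$ the \emph{probes} $(t,e)$, for tiles $t$ and $e\in\{0,1,2\}$. Edges go from level $j$ to level $j+1$, with three restrictions. Carries are $1$ on level $1$, and the next carry is $c_d\wedge b_d$. The only tile after $(h,1,1,1,1)$ is $t_0$. The probes after a tile $t$ contain $t$.
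\item \emph{Right roles} have levels $0,\ldots,h+1$, holding the right root, the roles $(j,b_1,b_2)$ and the tiles. Edges go from level $j+1$ to level $j$.
\item \emph{Comparators} are roles $(e,d,j,b)$, with $e\in\{0,1,2\}$, $d\in\{1,2\}$, $j\in[1,h]$ and a bit $b$. They may have edges from probes $(t,e)$ and to right tiles.
\item The \emph{slot} of a non-root left or right role is obtained by forgetting its carries and its tile. Each left slot has a \emph{sink}, with edges from the roles in that slot. Each right slot has a \emph{source}, with edges to the roles in that slot.
\item List the roots, sinks and sources as $k_0,\ldots,k_L$, with the left root first and the right root last. We index sinks and sources by the codes of their slots, and fill unused indices with dummy roles. Add roles $p_i,q_i$ for $i\le L$, with edges $p_i\E p_{i+1}$, $q_i\E q_{i+1}$ and $p_i\E k_i\E q_i$.
\end{itemize}
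The four constants have the roles $p_0,p_L,q_0,q_L$. We impose the following conditions on all elements with the indicated roles.
\begin{enumerate}[(L1)]
\item $p_0$ reaches $p_L$, $q_0$ reaches $q_L$, and $p_i$ reaches $q_i$.
\item A left element of level $j$ reaches the sinks of level $j+1$. A right element of level $j$ is reached from the sources of level $j+1$.
\item A left element $(j,b_1,b_2,c_1,c_2)$ reaches $(e,d,j,b)$ only if $b=b_d\oplus(c_d\wedge[e=d])$.
\item $(e,d,j,b)$ reaches a right element $(j,b_1,b_2)$ only if $b\ne b_d$.
\item A probe $(t,e)$ reaches a right tile $t'$ whenever $(t,t')\notin H_e$.
\end{enumerate}
All this is expressed by a universal sentence of polynomial length.

Consider a model. By (L1) all roles $p_i$ and $q_i$ are realized. A permitted path from $k_i$ to $k_{i'}$ has $i\le i'$, so a path from $p_i$ to $q_i$ passes through $k_i$. Thus all roots, sinks and sources are realized. By (L2), a left element has a successor in each slot of the next level, and a right element has a predecessor in each slot of the next level.

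So for every position $P$ we can choose a left branch that spells $P$, least significant bits first. It continues with a tile $f(P)$ and three probes. We also choose a right branch that spells $P$ and ends in a tile $g(P)$. A path from the probe $(f(P),e)$ of $P$ to the right tile of $Q$ goes through a comparator $(e,d,j,b)$. By (L3), $b$ is the $j$-th bit of coordinate $d$ of $P+\mathbf e_e$. By (L4), it differs from the corresponding bit of $Q$. Hence there is no such path for $Q=P+\mathbf e_e$, and (L5) gives $(f(P),g(P+\mathbf e_e))\in H_e$. It follows that $f=g$ and that $f$ is a tiling.

Conversely, take a tiling, shifted so that $t_0$ is at $(-1,-1)$. Use the two trees with one branch for every position, and one element for every other role. Join the probe $e$ of $P$ to the comparators that agree with $P+\mathbf e_e$, and join each comparator to the right tiles of the positions that disagree with it. Add all permitted edges incident with sinks, sources and the $p_i,q_i$. This is a finite model.
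\end{proof}

\begin{thm}\label{t:complexity}
Satisfiability and finite satisfiability are 2-\NExp-complete, both for \FOTC{} with transitive witnesses and for the universal fragment with constants.
\end{thm}
\begin{proof}
For finite satisfiability, guess and check a model of the size given by Theorem~\ref{t:size}. For satisfiability, guess a normal form sentence from Lemma~\ref{l:nf} and a scheme for it. By Lemmas~\ref{l:toscheme} and~\ref{l:fromscheme} a scheme of doubly exponential size suffices, and (S1)--(S5) can be checked in doubly exponential time. Hardness is Lemma~\ref{l:lower}.
\end{proof}

\section{Satisfiability of the full logic}\label{s:und}

Containment of intervals is the intersection of two linear orders \cite{DM41}, so four orders describe rectangles. We use this to encode a grid. Fix a tiling system with a blank tile.

\subsection{The formula}
Columns and rows are marked by \emph{phases} $-2,-1,\ldots,5$. We write $i\nx j$ if $j=i+1$ or $(i,j)=(3,0)$. The phases $0,1,2,3$ are \emph{core} phases, and $-2,5$ are \emph{end} phases. The non-core phases will only serve as the border of a finite grid.

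A \emph{label} $\lambda$ consists of a tile and two phases $\lambda_1,\lambda_2$, where the tile is blank unless both phases are core. A \emph{pattern} is a set of labels of one of three forms:
\begin{itemize}
\item a singleton $\{\lambda\}$;
\item a \emph{$d$-domino} $\{\lambda,\mu\}$ \emph{from $\lambda$ to $\mu$}, where $d\in\{1,2\}$, $\lambda_d\nx\mu_d$, the other phases are equal, and the pair of tiles is in $H_d$;
\item a \emph{diagonal} $\{\lambda^-,\lambda,\lambda^+\}$ \emph{centred at} $\lambda$, where $\lambda^-_d\nx\lambda_d\nx\lambda^+_d$ for $d=1,2$.
\end{itemize}
For a pattern $\kappa$ let $\kappa_d=\{\lambda_d:\lambda\in\kappa\}$.

The sentence $\Phi$ says that the domain is partitioned by the following unary predicates, where $d\in\{1,2\}$: \emph{cells} $A_\lambda$ for labels $\lambda$; \emph{boxes} $B_\kappa$ for patterns $\kappa$; \emph{$d$-strips} $S_{d,J}$ for sets of phases $J$; \emph{chains} $C_{d,0},C_{d,1}$; and \emph{markers} $M_d$. It says that edges can lead only
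\begin{itemize}
\item from $B_\kappa$ to $S_{1,\kappa_1}$ or $S_{2,\kappa_2}$,
\item from a $d$-strip to $C_{d,0}$, $C_{d,1}$ or $M_d$,
\item from $C_{d,i}$ to $C_{d,i}$ or to a cell.
\end{itemize}
It also says that $M_1$ and $M_2$ are nonempty and that some cell has the tile $t_0$.

We say that a strip or a box \emph{contains} a cell if it does not reach it. The next conjuncts of $\Phi$ are, for all values of the indices:
\begin{align}
&\forall xy\,(C_{d,i}x\wedge C_{d,i}y\Rightarrow x\T y\vee y\T x),\label{e:chain}\\
&\forall xy\,(B_\kappa x\wedge M_dy\Rightarrow x\T y),\label{e:marker}\\
&\forall xy\,(S_{d,J}x\wedge A_\lambda y\Rightarrow x\T y)&&\text{if }\lambda_d\notin J,\label{e:strip}\\
&\forall xy\,(B_\kappa x\wedge A_\mu y\Rightarrow x\T y)&&\text{if $\mu\notin\kappa$ has both phases of some $\lambda\in\kappa$},\label{e:tile}\\
&\forall x\,(B_\kappa x\Rightarrow\exists y\,(x\parallel y\wedge A_\lambda y))&&\text{if }\lambda\in\kappa.\label{e:fill}
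\end{align}
Finally, $\Phi$ has the conjunct
\begin{equation}\label{e:cover}
\forall x\,\Big(A_\lambda x\Rightarrow\exists y\,\Big(x\parallel y\wedge\bigvee_{\kappa\in\mathcal K}B_\kappa y\Big)\Big)
\end{equation}
for each $\lambda$ and each of the following sets $\mathcal K$:
\begin{enumerate}[(a)]
\item the set whose only member is $\{\lambda\}$;
\item if $\lambda_d$ is not an end phase, the set of $d$-dominoes from $\lambda$, and also the set of $d$-dominoes to $\lambda$;
\item if both phases of $\lambda$ are core, the set of diagonals centred at $\lambda$.
\end{enumerate}

\begin{lem}\label{l:tomodel}
If there is a (finite) tiling of $\Z^2$, then $\Phi$ has a (finite) model.
\end{lem}
\begin{proof}
In general let $I=\Z$, and give $x\in I$ the phase $x\bmod4$. For a finite tiling, assume that the non-blank positions lie in $[0,4k-1]^2$ and let $I=[-2,4k+1]$. In this case the first two members of $I$ get the phases $-2,-1$, and the last two get $4,5$.

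The cells are the points of $I^2$, with the evident labels. Each chain is a copy of $I$ with a loop at every element. Its other edges are $x\E x+1$ in $C_{d,0}$ and $x\E x-1$ in $C_{d,1}$. In both chains, $x$ has an edge to every cell whose $d$-th coordinate is $x$. There is one marker of each kind.

For each interval $[x,x']\subseteq I$ take a $d$-strip indexed by its set of phases. It has edges to the marker $M_d$, to $x'+1$ in $C_{d,0}$ and to $x-1$ in $C_{d,1}$, as far as these exist. It contains exactly the cells whose $d$-th coordinate is in $[x,x']$.

For each rectangle in $I^2$ of size $1\times1$, $2\times1$, $1\times2$ or $3\times3$ take a box, with edges to the strips of its two sides. Its pattern consists of the labels of its cells, or of its three diagonal cells in the last case. The box contains exactly the cells of the rectangle, and these have distinct pairs of phases. Cells have no outgoing edges. Hence all conjuncts hold.
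\end{proof}

\subsection{Columns and rows}
Now consider any model of $\Phi$. All successors of a box are strips, so a box contains a cell iff all its successors do. By \eqref{e:marker}, a box in $B_\kappa$ has a successor in $S_{d,\kappa_d}$ for each $d$.

Fix $d$. In this subsection, strips are $d$-strips, and the phase of a cell is its $d$-th phase. For a cell $a$, let $L_i(a)$ be the set of elements of $C_{d,i}$ that reach $a$. By \eqref{e:chain}, for each $i$ these sets are linearly ordered by inclusion. A strip contains $a$ iff it has no edge into $L_0(a)\cup L_1(a)$. This equivalence, and the one for boxes above, are where we need $\T$ to be the closure of $\E$.

Define a strict partial order on cells by
\[
a\lhd b\quad\text{iff}\quad L_0(a)\subsetneq L_0(b)\text{ and }L_1(a)\supsetneq L_1(b).
\]
A cell $c$ is \emph{between} $a$ and $b$ if $a\lhd c\lhd b$ or $b\lhd c\lhd a$.

\begin{lem}\label{l:convex}
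A strip that contains two cells contains all cells between them. Cells with different phases are $\lhd$-comparable.
\end{lem}
\begin{proof}
If $a\lhd c\lhd b$, then $L_0(c)\subseteq L_0(b)$ and $L_1(c)\subseteq L_1(a)$. This gives the first claim. Let $a$ and $b$ have different phases. By \eqref{e:cover}(a) and \eqref{e:strip}, some strip contains $a$ but not $b$. So $L_i(a)\subsetneq L_i(b)$ for some $i$. Symmetrically $L_{i'}(b)\subsetneq L_{i'}(a)$ for some $i'$, and necessarily $i'\ne i$.
\end{proof}

Call two cells equivalent if they have the same phase and are $\lhd$-preceded by the same cells of other phases. The classes are \emph{blocks}. By Lemma~\ref{l:convex}, two cells of one phase are in different blocks iff a cell of another phase is between them. Thus cells from different blocks are always comparable. Moreover, if $a\lhd b$ are in different blocks, then $a\lhd c\unlhd b$ for some $c$ whose phase differs from that of $a$, and so $a'\lhd b$ for all $a'$ equivalent to $a$. The same holds on the side of $b$. Therefore $\lhd$ induces a linear order on blocks.

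\begin{lem}\label{l:adjacent}
Let a strip in $S_{d,J}$ contain cells $a$ and $b$ of phases $i$ and $j$, where $J=\{i,j\}$. If $i=j$, then $a$ and $b$ are in the same block. If $i\nx j$, then their blocks are adjacent.
\end{lem}
\begin{proof}
By Lemma~\ref{l:convex} and \eqref{e:strip}, all cells between $a$ and $b$ have phases in $J$. This proves the first claim.

For the second, assume $a\lhd b$; the other case is symmetric. Suppose that a cell lies in a block strictly between theirs. If it has phase $i$, then a cell of phase $j$ separates it from $a$. If it has phase $j$, then a cell of phase $i$ separates it from $b$. In both cases we get cells $a\lhd b'\lhd a'\lhd b$ with phases $i,j,i,j$.

At most one of $i,j$ is an end phase. Suppose $i$ is not. By \eqref{e:cover}(b) and \eqref{e:fill} there is a phase $g\nx i$ and a strip in $S_{d,\{g,i\}}$ that contains $a'$ and a cell $c$ of phase $g$. Since $g\notin J$, we have $c\lhd a$ or $b\lhd c$. So this strip contains $b'$ or $b$, contrary to \eqref{e:strip}. If $j$ is not an end phase, we argue in the same way with $b'$ and a phase $g$ such that $j\nx g$.
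\end{proof}

Let $D$ be a block whose phase $i$ is not an end phase. By \eqref{e:cover}(b), \eqref{e:fill} and Lemma~\ref{l:adjacent}, it is adjacent to blocks of phases $g$ and $j$ with $g\nx i\nx j$. As $g\ne j$, these are its only two neighbours. We call them its \emph{predecessor} and its \emph{successor}. If the successor does not have an end phase, then its predecessor is $D$, and symmetrically.

\subsection{Undecidability}

\begin{lem}\label{l:totiling}
If $\Phi$ has a (finite) model, then there is a (finite) tiling of $\Z^2$.
\end{lem}
\begin{proof}
Take a cell with the tile $t_0$. Both its phases are core. For each $d$, let $D^d_0$ be its block. Define $D^d_1,D^d_2,\ldots$ by taking successors and $D^d_{-1},D^d_{-2},\ldots$ by taking predecessors, stopping at end phases. These are distinct consecutive blocks. Those with core phases form an interval.

A cell is \emph{at} $(x,y)$ if it is in $D^1_x\cap D^2_y$. The position $(x,y)$ is \emph{core} if both blocks exist and have core phases. Let $a$ be a cell at a core position $P$. Apply \eqref{e:cover}(b) and \eqref{e:fill} to $a$, and then Lemma~\ref{l:adjacent} in both directions. We obtain:
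\begin{itemize}
\item[($*$)] for each $d$ there are cells at $P+\mathbf e_d$ and $P-\mathbf e_d$ whose tiles match the tile of $a$ according to $H_d$.
\end{itemize}
By induction there is a cell at every core position.

We claim that any two cells $a,a'$ at a core position have the same tile. Let $\lambda$ be the label of $a$. By \eqref{e:cover}(c) and \eqref{e:fill}, some box with a pattern $\{\lambda^-,\lambda,\lambda^+\}$ contains $a$ and cells $a^-,a^+$ labelled $\lambda^-,\lambda^+$. Consider any successor of this box. It is a strip in $S_{d,J}$ for some $d$, where $J=\{\lambda^-_d,\lambda_d,\lambda^+_d\}$, and it contains $a^-,a,a^+$. Let $a\in D^d_x$. As $\lambda_d$ is core, the blocks $D^d_{x-2}$ and $D^d_{x+2}$ exist, and inspection of $\nx$ shows that their phases are not in $J$. By Lemma~\ref{l:convex} and \eqref{e:strip}, the cells $a^-$ and $a^+$ lie strictly between these two blocks. The three phases in $J$ are distinct, so one of $a^-,a^+$ is in $D^d_{x-1}$ and the other is in $D^d_{x+1}$. By Lemma~\ref{l:convex} the strip contains all of $D^d_x$, including $a'$. This holds for every successor of the box, so the box contains $a'$. The claim follows from \eqref{e:tile}.

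Give each core position the tile of its cells, and make all other positions blank. Cells with a non-core phase are blank, so ($*$) shows that this is a tiling. In a finite model there are finitely many blocks, hence finitely many core positions.
\end{proof}

For the matching upper bound we shorten paths once more.

\begin{lem}\label{l:diameter}
Every satisfiable normal form sentence $\phi$ has a model in which every pair in $\T$ is joined by a path of length at most $\ell$, where $\ell$ is computable from $\phi$.
\end{lem}
\begin{proof}
Take a model as in Lemma~\ref{l:small}. Consider the pairs $(a,b)$ with a forward 2-type such that $b\notin W(a)$ and $a\notin W(b)$. Whenever the model realizes a forward 2-type with an edge between their 1-types, give such a type to $(a,b)$. Reachability does not change, and $\phi$ still holds.

Suppose a shortest path has $k$ edges $a_1\E b_1,\ldots,a_k\E b_k$, in this order, with the same forward 2-type. None of the $k(k-1)/2$ pairs $(a_i,b_j)$ with $i<j$ is an edge, so in each of them one element is a witness of the other. There are at most $2km$ such pairs, whence $k\le4m+1$. This bounds the number of components on the path, and each has at most $s$ elements.
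\end{proof}

\begin{thm}\label{t:und}
Satisfiability of \FOTC{} is $\Pi^0_1$-complete, and finite satisfiability is $\Sigma^0_1$-complete. The lower bounds hold for equality-free sentences with free witnesses, over signatures consisting of $\E$, $\T$ and unary predicates.
\end{thm}
\begin{proof}
The sentence $\Phi$ has the stated form, so hardness follows from Lemmas~\ref{l:tomodel} and~\ref{l:totiling}. Finite satisfiability is clearly in $\Sigma^0_1$. For satisfiability, apply Lemma~\ref{l:nf} and treat $\T$ as an ordinary symbol. Add first-order axioms stating that it is transitive and that it holds exactly of the pairs joined by a walk with between $1$ and $\ell$ edges. By Lemma~\ref{l:diameter} this reduces the problem to first-order satisfiability.
\end{proof}

If equality is allowed, the lower bounds also hold over acyclic graphs. It suffices to add the disjunct $x=y$ to the conclusion of \eqref{e:chain} and to omit the loops in Lemma~\ref{l:tomodel}.

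\section{Conclusions}\label{s:conc}

Table~\ref{tab:results} shows the complexity of two-variable logic with one transitive closure. Decidability depends on whether existential quantifiers can ask for elements that are unrelated to the current one. If they cannot, then edges can be added rather freely, and this is what allows us to treat a finite model as a word and to contract it. If they can, then the absence of a path carries enough information to describe a grid.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c}
\hline
& satisfiability & finite satisfiability\\\hline
universal, with constants & 2-\NExp & 2-\NExp\\
transitive witnesses & 2-\NExp & 2-\NExp\\
free witnesses & $\Pi^0_1$ & $\Sigma^0_1$\\
full \FOTC & $\Pi^0_1$ & $\Sigma^0_1$\\\hline
\end{tabular}
\caption{All entries are completeness results. The upper bound in the top left entry is due to \cite{KM12}.}
\label{tab:results}
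\end{table}

Our reduction uses four chains, and so realizes non-reachability as an intersection of four order comparisons. We have not determined the least number of chains for which an encoding of this kind is possible.

\end{document}
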